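\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\spt}{\mathrm{spt}}
\newcommand{\Sing}{\mathrm{Sing}}
\DeclareMathOperator{\Div}{div}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}

\begin{document}

\title[Minimizing hypercurrents mod $p$ with triple junctions]{Regularity of minimizing hypercurrents mod $p$ with triple junctions}
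\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an area minimizing current mod $p$ of dimension $m$ and codimension $1$, the singular points which are neither classical nor flat are known to have dimension at most $m-2$. When $p=3$, Taylor's classification of cones lowers the bound to $m-3$. We prove that the bound $m-3$ holds for every modulus, away from the closure of the junctions of four or more sheets. This follows from a comparison inequality for two-dimensional minimizing cones in $\R^3$, expressed through a dual convex polytope. The inequality also shows that a minimizing cone other than a plane or an open book must have at least twelve singular rays. Whether such cones exist at all remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the singularities of codimension two in hypersurfaces which minimize area modulo an integer $p\geq 3$.

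\begin{definition}\label{d:min}
Let $\Omega\subset\R^{m+n}$ be open and let $\Sigma\subset\R^{m+n}$ be a complete $C^2$ submanifold of dimension $m+1$ without boundary. An $m$-dimensional integer rectifiable current $T$ in $\Sigma$ is \emph{area minimizing mod $p$} in $\Sigma\cap\Omega$ if $\mass(T)\leq\mass(T+W)$ whenever $W$ is an integer rectifiable boundary mod $p$ with compact support in $\Sigma\cap\Omega$.
\end{definition}

We write $\Sing(T)$ for the interior singular set. An \emph{open book} is an area minimizing cone mod $p$ which is invariant under translations in $m-1$ independent directions and is not supported in a plane. It consists of $N\geq 3$ half-planes, its \emph{pages}, counted with multiplicities. A singular point is \emph{classical} if one of its tangent cones is an open book. By \cite{DHMSS} that cone is then the only tangent cone, and near the point $T$ consists of regular sheets with a common $C^{1,\alpha}$ boundary. We call $N$ the \emph{order} of the point, and a point of order three a \emph{triple junction}. A singular point is \emph{flat} if one of its tangent cones is supported in a plane.

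Flat singular points occur only when $p$ is even \cite{White86}. They have a unique tangent cone \cite{MW,DHMSS-decay}, and they form a set of dimension at most $m-2$ \cite{DHMSS-fine}. Much less is known about the singular points which are neither classical nor flat. Stratification bounds their dimension by $m-2$, and this bound is attained exactly when there is a two-dimensional area minimizing cone mod $p$ in $\R^3$ which is neither supported in a plane nor an open book. We call such a cone \emph{exceptional}.

There are no exceptional cones when $p=3$, by Taylor \cite{Taylor}, or when $p=4$, by White \cite{White79}. For $p=3$ this gives the bound $m-3$; see \cite{Simon} and \cite[Theorem 1.7]{DHMSS}. For larger moduli, Minter and Stanbury \cite{MS} recently obtained the bound $m-3$ under the hypothesis that all classical singularities are immersed, which excludes triple junctions.

The link of an exceptional cone is a geodesic net in the unit sphere. We call the cones over its vertices and arcs the \emph{singular rays} and the \emph{sectors}. The \emph{order} of a ray is the number of sectors adjacent to it, and a \emph{chamber} is a connected component of the complement of the net. Our first result holds for every modulus.

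\begin{theorem}\label{t:cones}
Let $p\geq 3$ and let $\bC$ be an exceptional cone mod $p$. Then:
\begin{itemize}
\item[(i)] every chamber with four sides has a corner on a ray of order at least four;
\item[(ii)] at least two singular rays have order at least four;
\item[(iii)] the number $F$ of singular rays is even and at least twelve;
\item[(iv)] if $p$ is odd, the density of $\bC$ at the origin satisfies
\begin{equation}\label{e:density}
\Big(\frac{F}{\pi}\sqrt{p(p-2)}\Big)^{1/2}\leq\Theta_{\bC}(0)\leq\frac{p^2-1}{p}\,.
\end{equation}
\end{itemize}
\end{theorem}

In arbitrary dimension this has the following consequence.

\begin{theorem}\label{t:main}
Let $p\geq 3$, $m\geq 2$, and let $T$ be as in Definition \ref{d:min}. There is a countably $(m-3)$-rectifiable set $Z$, empty if $m=2$, with the following property. If $q\in\Sing(T)\setminus Z$ is neither classical nor flat, then $q$ is a limit of classical points of order at least four, and for odd $p$ it satisfies
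\begin{equation}\label{e:gap}
\Theta_T(q)^2\geq\frac{12}{\pi}\sqrt{p(p-2)}\,.
\end{equation}
In particular, if $p$ is odd and all classical points of $T$ are triple junctions, then every singular point outside $Z$ is a triple junction.
\end{theorem}

When $p=3$ all classical points are triple junctions, so we recover Taylor's classification. When $p\geq5$ the multiplicities at a triple junction can be any three positive integers smaller than $\frac p2$ with sum $p$. The angles vary accordingly, and the list of nets with angles of $120^\circ$ is no longer relevant. For even $p$, see also Remark \ref{r:even}.

These results fall short of a complete classification, since we do not exclude exceptional cones with at least twelve rays and several junctions of higher order. In the first open case, $p=5$, Theorem \ref{t:cones} leaves only $F\in\{12,14,16,18\}$ and densities between $3.84$ and $4.8$, whereas open books have density $2.5$. The threshold in \eqref{e:gap} exceeds the density $\frac p2$ of open books only for $p\leq13$.

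The proof represents the cone as the set where a function $\max_v v\cdot x$ is not differentiable, $v$ ranging over the vertices of a convex polytope. Adding constants to the linear functions translates the sectors, and in two dimensions such translations can be cut off at arbitrarily small cost. New interfaces appear near the origin. Each changes the mass by its area times the difference between a distance in $\Z_p$ and a Euclidean distance between two vertices. The orientation of a minimizer mod $p$ guarantees that nontrivial translations exist, and in the cases listed above it determines the sign of the difference.

Several ingredients come from earlier work. The polytope is the reciprocal figure of Maxwell and Cremona, and we compute masses with the paired calibrations of Lawlor and Morgan \cite{LM}. The count \eqref{e:dimension} is the one used to study Minkowski decompositions of polytopes, cf.\ \cite{Smilansky}. The closest argument is the convex face lemma of De Lellis and Glaudo \cite{DLG}. They collapse a face with angles $\frac{2\pi}{3}$ of an Almgren minimizing cone onto its medial axis with a logarithmic cut-off, and treat the case of zero gain by a further local deformation. For $p=3$, the competitor in the proof of Theorem \ref{t:cones}(i) is theirs. Proposition \ref{p:comparison} allows arbitrary multiplicities and junctions of any order, and it moves all chambers at once.

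\section{Notation and preliminaries}

\subsection{Notation}
We denote by $\bB_r$ the open ball of radius $r$ centered at the origin, and by $T_{q,r}$ the image of $T$ under $x\mapsto(x-q)/r$. Minimizing cones have no boundary mod $p$. For $a\in\Z_p$ we let $|a|_p$ be the least absolute value of an integer in the class $a$.

A \emph{labeling} is a function $u\colon\R^3\to\Z_p$ whose level sets have locally finite perimeter. With $J_u$ its jump set and $u^\pm$ its traces, we put
\[
\bE(u,A):=\int_{J_u\cap A}|u^+-u^-|_p\,d\Ha^2\,.
\]
This is the mass mod $p$ in $A$ of the cycle $T_u:=\sum_{j=0}^{p-1}j\,\partial\cur{\{u=j\}}$. We say that $u$ is \emph{minimizing} if $\bE(u,\bB_r)\leq\bE(u',\bB_r)$ for every $r$ and every labeling $u'$ with $\{u\neq u'\}\Subset\bB_r$. For such $u'$ the difference $T_{u'}-T_u$ is a compactly supported boundary. Hence $u$ is minimizing whenever $T_u$ is congruent to an area minimizing cone mod $p$.

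\subsection{Open books and classical points}
We use the following results of \cite{DHMSS}. Part (a) is Proposition 3.5 of that paper. Part (b) combines the no-holes property (Proposition 9.4) with the decay theorem (Theorem 1.10).

\begin{theorem}\label{t:known}
Let $\bC_0$ be an open book mod $p$ of codimension one.
\begin{itemize}
\item[(a)] $\bC_0=\sum_{i=1}^N\kappa_i\cur{H_i}$, where the half-planes $H_i$ induce the same orientation on their common boundary, and the $\kappa_i$ are integers with $0<\kappa_i<\frac p2$ and $\sum_i\kappa_i=p$.
\item[(b)] Let $T_k$ be area minimizing mod $p$ in $\Sigma_k\cap\bB_2$, with no boundary mod $p$ in $\bB_2$. Assume that $T_k\to\bC_0$ in $\bB_2$, and that $\Sigma_k$ converges in $C^2$ to the $(m+1)$-plane containing $\bC_0$. Then for large $k$ there are classical points $q_k\to0$ of $T_k$ whose tangent cones converge to $\bC_0$.
\end{itemize}
\end{theorem}

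A limit of books with three pages is supported in at most three half-planes. Therefore, if $\bC_0$ has at least four pages, the points $q_k$ in (b) eventually have order at least four.

We also use the basic theory of minimizers mod $p$, for which we refer to \cite{DLHMS}. It includes stationarity, the constancy lemma, compactness with convergence of the masses, and the minimality of the cross-section of a cylindrical minimizing cone.

\section{The comparison inequality and the proof of Theorem \ref{t:cones}}

Until the end of Section \ref{s:comparison} we work in the following setting.

\begin{assumption}\label{a:cone}
$p\geq3$, and $\bC$ is an exceptional cone mod $p$ in $\R^3$.
\end{assumption}

A \emph{face} of a three-dimensional polytope will always mean a two-dimensional face.

\begin{proposition}[Dual polytope]\label{p:polytope}
There are a three-dimensional convex polytope $P\subset\R^3$ with vertex set $\cV$, a direction on each of its edges, and a map $\ell\colon\cV\to\Z_p$ with the following properties.
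\begin{itemize}
\item[(P1)] Each edge $v\to w$ has integer length smaller than $\frac p2$, and $\ell(w)-\ell(v)=|w-v|$ in $\Z_p$.
\item[(P2)] The boundary of each face is a directed cycle of length $p$.
\item[(P3)] $\bC=T_{u_0}$ mod $p$, where $u_0(x):=\ell(v)$ if $v$ is the only vertex maximizing $v\cdot x$.
\end{itemize}
The chambers, sectors and singular rays of $\bC$ correspond, through normal cones, to the vertices, edges and faces of $P$.
\end{proposition}

In particular the order of a ray is the number of sides of the corresponding face, and the number of sides of a chamber is the degree of the corresponding vertex. For $v,w\in\cV$ we set $d(v,w):=|\ell(v)-\ell(w)|_p$. By (P1),
\begin{equation}\label{e:tight}
d(v,w)=|v-w|\qquad\text{whenever $[v,w]$ is an edge of $P$.}
\end{equation}

\begin{definition}\label{d:lift}
A function $c\colon\cV\to\R$ is \emph{admissible} if on the vertices of each face it agrees with an affine function. For $x\in\R^3$ let $M_c(x)$ be the set of vertices maximizing $v\cdot x+c(v)$. We set
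\[
u_c(x):=\ell(v)\quad\text{if }M_c(x)=\{v\}\,,\qquad I_c(v,w):=\{x: M_c(x)=\{v,w\}\}\,.
\]
A pair $\{v,w\}$ of distinct vertices is \emph{new} for $c$ if $I_c(v,w)\neq\emptyset$ and $[v,w]$ is not an edge of $P$. The \emph{gain} of $c$ is
\[
\bG(c):=\sum_{\{v,w\}\text{ new}}\big(|v-w|-d(v,w)\big)\,\Ha^2(I_c(v,w))\,.
\]
\end{definition}

The set $I_c(v,w)$ is relatively open in a plane, so it has positive area unless it is empty. We record two further observations.

\begin{remark}\label{r:elementary}
Let $c$ be admissible.
\begin{itemize}
\item[(a)] Two vertices of the same face never form a new pair. Indeed, if they are the only maximizers of an affine function among the vertices of that face, they span one of its sides.
\item[(b)] For $y$ small, $M_c(x+y)$ is the set of maximizers of $v\cdot y$ in $M_c(x)$. Suppose that the convex hull of $M_c(x)$ is two-dimensional; we then call it a \emph{polygon of $c$}. Each of its sides $[v,w]$ has $I_c(v,w)\neq\emptyset$, so it is an edge of $P$ or it joins a new pair.
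\end{itemize}
\end{remark}

\begin{proposition}[Comparison inequality]\label{p:comparison}
For every admissible $c$, the sets $I_c(v,w)$ of the new pairs are bounded and
\begin{equation}\label{e:comparison}
\bG(c)\leq0\,.
\end{equation}
If $c$ has no new pairs, then the boundary of every polygon of $c$ is a directed cycle of edges of $P$.
\end{proposition}

The two propositions are proved in Sections \ref{s:polytope} and \ref{s:comparison}. Here we deduce Theorem \ref{t:cones} from them.

\subsection{Combinatorics of the polytope}
Let $V$, $E$, $F$ be the numbers of vertices, edges and faces of $P$, and let $k_f$ be the number of sides of a face $f$. By (P2), incoming and outgoing edges alternate around each vertex. All degrees are therefore even and at least four, and Euler's formula gives
\begin{equation}\label{e:euler}
E\geq2V\,,\qquad E\leq2F-4\,.
\end{equation}
Seen from outside $P$, each face is directed clockwise or counterclockwise, and each edge borders one face of each kind. The faces of either kind thus have the same total perimeter. Since each has perimeter $p$, the number $F$ is even.

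Admissibility imposes $k_f-3$ linear conditions for each face $f$. The space of admissible functions thus has dimension at least
\begin{equation}\label{e:dimension}
V-(2E-3F)=E-2V+6\geq6\,.
\end{equation}
In particular it contains functions which are not restrictions of affine functions on $\R^3$.

\begin{lemma}\label{l:gain}
Let $v\neq w$ be neighbors of a vertex $z$. If the edges $[z,v]$ and $[z,w]$ both leave $z$, or both enter $z$, then $|v-w|>d(v,w)$. In particular $[v,w]$ is not an edge of $P$.
\end{lemma}

\begin{proof}
By (P1), $\ell(v)-\ell(w)=\pm(|v-z|-|w-z|)$ in $\Z_p$. Three vertices of a convex polytope are never collinear, so
\[
d(v,w)\leq\big||v-z|-|w-z|\big|<|v-w|\,.
\]
The last assertion follows from \eqref{e:tight}.
\end{proof}

\begin{lemma}\label{l:four-valent}
If all vertices of $P$ have degree four, then there are two vertices $v,w$ which lie on no common face and satisfy $|v-w|\leq d(v,w)$.
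\end{lemma}

\begin{proof}
Suppose not, and use \eqref{e:dimension} to choose an admissible $c$ which is not affine. By Remark \ref{r:elementary}(a), each new pair contributes a positive term to $\bG(c)$. By \eqref{e:comparison} there are no new pairs.

The convex hulls of the sets $M_c(x)$ form a polyhedral subdivision of $P$, namely the projection of the upper boundary of $\operatorname{conv}\{(v,c(v)):v\in\cV\}\subset\R^4$. This subdivision has more than one three-dimensional cell. Otherwise $M_c(x)=\cV$ for some $x$, and $c$ would be affine. Two of the cells therefore share a polygon $G$ of $c$, and $G$ meets the interior of $P$.

By Proposition \ref{p:comparison}, the two sides of $G$ at a vertex $z$ are edges of $P$, one entering $z$ and one leaving it. As $z$ has degree four, these edges are consecutive around $z$, so they lie on a face of $P$. Then $G$ lies in the plane of that face, a contradiction.
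\end{proof}

\subsection{Proof of Theorem \ref{t:cones}}

\subsubsection*{Proof of (i)}
Suppose that a vertex $z$ has degree four and that its four faces are triangles. List its neighbors in cyclic order as $v_1,\dots,v_4$, with $z\to v_1$ and $z\to v_3$. By (P2) the remaining sides of the four triangles are
\begin{equation}\label{e:square}
v_1\to v_2\,,\qquad v_3\to v_2\,,\qquad v_3\to v_4\,,\qquad v_1\to v_4\,.
\end{equation}
Let $c(z)=-1$ and $c=0$ on $\cV':=\cV\setminus\{z\}$. This function is admissible, because only triangles contain $z$.

A vertex which does not maximize a linear function on $P$ has a neighbor where the function is strictly larger. Consequently:
\begin{itemize}
\item[$(*)$] if $v$ maximizes $v\cdot x$ over $\cV'$ and $z\cdot x>v\cdot x$, then $v$ is a neighbor of $z$.
\end{itemize}
Let $\{v,w\}$ be a new pair and $x\in I_c(v,w)$. By $(*)$, neither $v$ nor $w$ equals $z$. If $z\cdot x\leq v\cdot x$, the maximum set of $y\mapsto y\cdot x$ on $P$ is the segment $[v,w]$ or the triangle $zvw$, and in both cases $[v,w]$ is an edge. Hence $z\cdot x>v\cdot x$. By $(*)$ and \eqref{e:square}, the pair is $\{v_1,v_3\}$ or $\{v_2,v_4\}$. By Lemma \ref{l:gain} either would contribute a positive term to $\bG(c)$, so \eqref{e:comparison} shows that $c$ has no new pairs.

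The polytope $P':=\operatorname{conv}\cV'$ is three-dimensional. Otherwise $P$ would be a pyramid and would have vertices of degree three. Since $z\notin P'$, some face $G$ of $P'$ has an outer normal $\nu$ with $z\cdot\nu>\max_{y\in P'}y\cdot\nu$. For small $t>0$ the set $M_c(t\nu)$ consists of the vertices of $G$, so $G$ is a polygon of $c$. By $(*)$ its vertices are among the $v_i$.

By Proposition \ref{p:comparison}, the boundary of $G$ is a directed cycle of edges of $P$. By Lemma \ref{l:gain}, the only edges between the $v_i$ are those in \eqref{e:square}. They contain no directed cycle, which is a contradiction.

\subsubsection*{Proof of (ii)}
Let $V_4$ be the number of vertices of degree four. All other vertices have degree at least six, so Euler's formula gives
\[
2V_4\geq\sum_{v\in\cV}(6-\deg v)=12+2\sum_f(k_f-3)\,.
\]
Suppose that all faces are triangles, except possibly one face $f$. Then $V_4\geq k_f+3$, so some vertex of degree four does not lie on $f$. This contradicts (i).

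\subsubsection*{Proof of (iii)}
We have seen that $F$ is even. By (ii), $2E>3F$, and \eqref{e:euler} then yields $F>8$. If $F=10$, the same inequalities force $E=16$ and $V=8$, so all vertices have degree four.

In that case let $v,w$ be vertices on no common face. They are not adjacent, so each has four neighbors among the six remaining vertices, and they have a common neighbor $z$. The edges $[z,v]$ and $[z,w]$ are not consecutive around $z$. Hence both enter $z$ or both leave it, and $|v-w|>d(v,w)$ by Lemma \ref{l:gain}. This contradicts Lemma \ref{l:four-valent}, so $F\geq12$.

\subsubsection*{Proof of (iv)}
We need an elementary fact, proved in the appendix.

\begin{lemma}\label{l:area}
A convex polygon with integer sides and odd perimeter $p$ has area at least $\frac14\sqrt{p(p-2)}$.
\end{lemma}

The sector dual to an edge $e$ has multiplicity $|e|$, and its opening is the exterior dihedral angle $\alpha_e$ of $P$ along $e$. Therefore
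\[
\pi\,\Theta_{\bC}(0)=\|\bC\|(\bB_1)=\frac12\sum_e|e|\,\alpha_e\,.
\]
The right-hand side is the total mean curvature of $P$. By Minkowski's quadratic inequality \cite{Schneider}, its square is at least $4\pi\Ha^2(\partial P)$. Together with Lemma \ref{l:area}, this proves the lower bound in \eqref{e:density}.

For the upper bound, replace $u_0$ by a constant $j\in\Z_p$ in $\bB_1$. Minimality gives
\[
\pi\,\Theta_{\bC}(0)\leq\int_{\partial\bB_1}|u_0-j|_p\,d\Ha^2\,.
\]
For odd $p$ the mean of $|\cdot|_p$ over $\Z_p$ is $\frac{p^2-1}{4p}$, and averaging over $j$ completes the proof. \qed

\begin{remark}\label{r:antiprism}
Lemma \ref{l:four-valent} also excludes cones with junctions of arbitrarily high order: $P$ cannot be combinatorially an antiprism. In an antiprism, two vertices $v,w$ on no common face lie on opposite bases. The vertex $w$ is the apex of a triangle $y\to y'\to w\to y$, where $y\to y'$ is a side of the base containing $v$. Set $a=|w-y'|$ and $b=|y-w|$. Let $s$ and $s'$ be the lengths of the directed paths along that base from $y'$ to $v$ and from $v$ to $y$. By (P2), $s+s'=a+b$, and by (P1), $d(v,w)\leq|a-s|$. The strict triangle inequality gives $|v-w|>a-s$ and $|v-w|>b-s'=s-a$. Hence $|v-w|>d(v,w)$ for all such pairs.
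\end{remark}

\section{Proof of Proposition \ref{p:polytope}}\label{s:polytope}

The link of the varifold $\|\bC\|$ is a one-dimensional stationary integral varifold in $\mathbb S^2$. By \cite{AA}, it is a finite union of geodesic arcs with constant multiplicities, and at each vertex the unit tangents, weighted by the multiplicities, sum to zero. We count as vertices only the points where at least three arcs meet.

\subsection{The polytope}
We assign a vector $v_U$ to each chamber $U$ by the following rule. If a sector of multiplicity $\kappa$ separates $U$ from $U'$, and $\nu$ is its unit normal pointing into $U'$, then
\begin{equation}\label{e:jump}
v_{U'}-v_U=\kappa\,\nu\,.
\end{equation}
Along a small loop around a vertex, the sum of these increments is the weighted sum of the unit tangents rotated by $\frac\pi2$, and so it vanishes. Such loops generate the first homology of the sphere with the vertices removed. The $v_U$ are therefore well defined, up to a common translation.

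Set $h(x):=v_U\cdot x$ on the cone over $U$. By \eqref{e:jump}, $h$ extends continuously to $\R^3$. On a line which misses the singular rays and lies in none of the planes of the sectors, $h$ is piecewise affine and its slope increases at each crossing. Such lines are dense, so $h$ is convex. It follows that $h(x)=\max_Uv_U\cdot x$ is the support function of $P:=\operatorname{conv}\{v_U\}$.

The set where $h$ is not differentiable is the support of $\bC$. Hence the cones over the chambers are the interiors of the normal cones of the vertices of $P$. If $\dim P\leq1$, then $\bC$ is supported in a plane. If $\dim P=2$, it is supported in half-planes with a common boundary, and the constancy lemma shows that it is an open book. Thus $\dim P=3$. The sectors and singular rays are then the normal cones of the edges and faces. By \eqref{e:jump}, the length of an edge is the multiplicity of its sector.

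\subsection{Directions and labels}
By the constancy lemma, on each sector $\bC$ is congruent to a constant multiple of the oriented sector. At a nonzero point of a singular ray, the tangent cone to $\bC$ is the open book whose pages extend the adjacent sectors. By Theorem \ref{t:known}(a), the multiplicities of these sectors are smaller than $\frac p2$ and sum to $p$, and the sectors induce the same orientation on the ray. Every sector is adjacent to a singular ray, so all multiplicities are smaller than $\frac p2$. Each sector thus carries a well-defined orientation.

Let $\nu$ be the unit normal to a sector for which the sector is oriented as the boundary of the side into which $\nu$ points. We direct the corresponding edge of $P$ along $\nu$. The normals of the sectors around a singular ray all turn in the same sense, and this is (P2).

By (P2), the increments prescribed in (P1) sum to zero in $\Z_p$ around each face. Since $\partial P$ is simply connected, a map $\ell$ satisfying (P1) exists. The cycles $T_{u_0}$ and $\bC$ have the same multiplicity mod $p$ on each oriented sector, which is (P3). \qed

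\section{Proof of Proposition \ref{p:comparison}}\label{s:comparison}

Fix an admissible function $c$. The constants $C$ in this section depend only on $P$ and $c$.

\subsection{New pairs occur only near the origin}
We claim that there is $R_0$ such that
\begin{equation}\label{e:far}
M_{tc}(x)\text{ is contained in a face of }P\qquad\text{for all }|x|\geq R_0\,,\ t\in[0,1]\,.
\end{equation}
Otherwise there are $|x_k|\to\infty$ and $t_k\in[0,1]$ for which $M_{t_kc}(x_k)$ is a fixed set $M$ contained in no face. After passing to a subsequence, $x_k/|x_k|$ converges to a unit vector $e$. Every element of $M$ then maximizes $v\cdot e$ on $P$, which is a contradiction.

Each $tc$ is admissible. By \eqref{e:far} and Remark \ref{r:elementary}(a),
\begin{equation}\label{e:far-2}
|x|\geq R_0\,,\ \ t\in[0,1]\,,\ \ M_{tc}(x)=\{v,w\}\quad\Longrightarrow\quad[v,w]\text{ is an edge of }P\,.
\end{equation}
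In particular $I_c(v,w)\subset\bB_{R_0}$ for every new pair.

\subsection{The competitor}
For large $R>R_0$ let
\[
\chi(x):=\begin{cases}1&\text{if }|x|\leq R\,,\\[2pt] 2-\dfrac{\log|x|}{\log R}&\text{if }R\leq|x|\leq R^2\,,\\[6pt] 0&\text{if }|x|\geq R^2\,,\end{cases}
\qquad g_v(x):=v\cdot x+\chi(x)\,c(v)\,.
\]
The Lipschitz constant of $\chi$ tends to zero as $R\to\infty$. So for large $R$ each set $\{g_v=g_w\}$ is a graph over $(v-w)^\perp$ with Lipschitz constant at most $1$. No three vertices are collinear, so each set where three of the $g_v$ agree is a Lipschitz curve.

The open sets $U_v:=\{g_v>g_w\text{ for all }w\neq v\}$ therefore have locally finite perimeter and cover almost all of $\R^3$. Up to an $\Ha^2$-null set, their boundaries consist of the sets
\[
I(v,w):=\{x: M_{\chi(x)c}(x)=\{v,w\}\}\,.
\]
On $I(v,w)$ the unit normal pointing from $U_v$ into $U_w$ is
\begin{equation}\label{e:normal}
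\nu_{vw}=\frac{w-v+(c(w)-c(v))\nabla\chi}{|w-v+(c(w)-c(v))\nabla\chi|}\,.
\end{equation}
Define a labeling by $u^R:=\ell(v)$ on $U_v$. It coincides with $u_c$ in $\bB_R$ and with $u_0$ outside $\bB_{R^2}$.

\subsection{Proof of \eqref{e:comparison}}
Let $X$ be the vector field equal to $v$ on $U_v$. Let $X_0$ be the field equal to $v$ on the normal cone of $v$. Summing over unordered pairs, we have
\[
\Div X=\sum_{\{v,w\}}(w-v)\cdot\nu_{vw}\ \Ha^2\llcorner I(v,w)\,,
\]
while $\Div X_0=\|\bC\|$ by \eqref{e:jump}. The field $X-X_0$ has compact support in $B:=\bB_{2R^2}$, so $(\Div X)(B)=\bE(u_0,B)$. Consequently
\begin{equation}\label{e:identity}
\bE(u^R,B)-\bE(u_0,B)=\sum_{\{v,w\}}\int_{I(v,w)\cap B}\big(d(v,w)-(w-v)\cdot\nu_{vw}\big)\,d\Ha^2\,.
\end{equation}

Suppose first that $[v,w]$ is not an edge of $P$. By \eqref{e:far-2}, $I(v,w)=I_c(v,w)\subset\bB_{R_0}$, and there $(w-v)\cdot\nu_{vw}=|w-v|$. These pairs contribute exactly $-\bG(c)$ to \eqref{e:identity}.

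Suppose next that $[v,w]$ is an edge. By \eqref{e:tight} and \eqref{e:normal}, the integrand equals
\[
\frac{|w-v|}{2}\,\Big|\nu_{vw}-\frac{w-v}{|w-v|}\Big|^2\leq C|\nabla\chi|^2\,.
\]
The Lipschitz bound gives $\Ha^2(I(v,w)\cap\bB_r)\leq Cr^2$ for all $r$. Each dyadic annulus between the radii $R$ and $R^2$ thus contributes at most $C(\log R)^{-2}$, and there are at most $C\log R$ such annuli. We conclude that
\begin{equation}\label{e:estimate}
\bE(u^R,B)-\bE(u_0,B)\leq-\bG(c)+\frac{C}{\log R}\,.
\end{equation}
The left-hand side is nonnegative because $u_0$ is minimizing. Letting $R\to\infty$ proves \eqref{e:comparison}.

\subsection{The case without new pairs}
Assume now that $c$ has no new pairs, so that $\bG(c)=0$. We first show that $u_c$ is minimizing. Suppose that a modification of $u_c$ in a compact set lowers $\bE$ by $\eta>0$. For large $R$ this set lies in $\bB_R$, where $u^R=u_c$, so the same modification can be made in $u^R$. If also $C/\log R<\eta$, then \eqref{e:estimate} contradicts the minimality of $u_0$.

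Let $G=\operatorname{conv}M_c(x)$ be a polygon of $c$. By Remark \ref{r:elementary}(b) its sides are edges of $P$. If they do not form a directed cycle, then $G$ has a vertex $z$ at which both sides are outgoing, say $z\to v$ and $z\to w$.

Again by Remark \ref{r:elementary}(b), near $x$ the set $\{M_c=\{z\}\}$ is a wedge of opening $\gamma<\pi$, whose axis passes through $x$ and is orthogonal to $G$. In the wedge $u_c=\ell(z)$. Across its two walls $u_c$ takes the values $\ell(z)+|v-z|$ and $\ell(z)+|w-z|$.

Consider the right prism of length $\lambda$ along the axis, whose cross-section is the isosceles triangle with two legs of length $\varepsilon$ on the walls. Replace $\ell(z)$ by $\ell(z)+1$ in this prism. By (P1) the multiplicity on each of the two walls decreases by one, while the other three faces of the prism acquire multiplicity one. The change in $\bE$ is therefore
\[
-2\varepsilon\lambda\Big(1-\sin\frac\gamma2\Big)+\varepsilon^2\sin\gamma\,.
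\]
This is negative for small $\lambda$ and $\varepsilon\ll\lambda$, which contradicts the minimality of $u_c$. \qed

\section{Proof of Theorem \ref{t:main}}

Let $Z$ be the set of interior points of the support of $T$ at which no tangent cone is invariant under $m-2$ independent translations. It is empty if $m=2$. The varifold of $T$ has locally bounded generalized mean curvature, and for such varifolds the $k$-th stratum is countably $k$-rectifiable \cite{NV}. Hence $Z$ is countably $(m-3)$-rectifiable.

Let $q\in\Sing(T)\setminus Z$ be neither classical nor flat. After a rotation, one tangent cone at $q$ has the form $\bC\times\cur{\R^{m-2}}$, with $\bC$ an area minimizing cone mod $p$ in $\R^3$. By the choice of $q$, the cone $\bC$ is exceptional. Since $\Theta_T(q)=\Theta_{\bC}(0)$, parts (iii) and (iv) of Theorem \ref{t:cones} give \eqref{e:gap} when $p$ is odd.

By Theorem \ref{t:cones}(ii), $\bC$ has a singular ray of order at least four. At a nonzero point of that ray, the tangent cone to $\bC\times\cur{\R^{m-2}}$ is an open book $\bC_0$ with at least four pages. A diagonal argument gives points $q_k\to q$ in the support of $T$ and radii $r_k\downarrow0$ such that $T_{q_k,r_k}\to\bC_0$. The correspondingly rescaled ambient manifolds converge locally in $C^2$ to $T_q\Sigma$. By Theorem \ref{t:known}(b) and the observation following it, for large $k$ the current $T$ has a classical point of order at least four within distance $r_k$ of $q_k$. These points converge to $q$.

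Finally, there are no flat singular points when $p$ is odd \cite{White86}, and the last assertion of the theorem follows. \qed

\begin{remark}\label{r:even}
When $\Sigma=\R^{m+1}$, the last assertion of Theorem \ref{t:main} also holds for $p=2Q$. Let $q$ be a flat singular point. By the sheeting theorem of \cite{Wic}, a stable codimension one integral varifold without classical singularities is regular at every point with a planar tangent cone. Hence $q$ is a limit of classical points. By \cite[Theorem A]{MW}, near $q$ the varifold of $T$ is the graph of a Lipschitz $Q$-valued function. At a nearby classical point, the pages on either side of the spine therefore have total multiplicity $Q$. Each page has multiplicity smaller than $Q$, so the point has order at least four. Thus a minimizer whose classical points are all triple junctions has no flat singular points.
\end{remark}

\appendix

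\section{Proof of Lemma \ref{l:area}}

Regard the boundary of the polygon as a closed convex chain of $p$ unit segments. Up to translations, such chains form a compact family, provided we include those contained in a line. None of the latter exists, since a sum of an odd number of terms $\pm1$ is not zero. Hence there is a polygon of least area, and its area is positive.

Suppose that it has at least four corners. Choose four of them, and flex the convex quadrilateral they span while keeping the four arcs between them rigid. Small flexes in either direction preserve convexity. Let $\alpha$ and $\beta$ be opposite angles of the quadrilateral, enclosed by sides of lengths $a_1,a_2$ and $b_1,b_2$ respectively. The law of cosines gives $a_1a_2\sin\alpha\,d\alpha=b_1b_2\sin\beta\,d\beta$. Thus $\alpha+\beta$ increases strictly with $\alpha$, and the area $A$ satisfies
\[
\frac{dA}{d\alpha}=\frac{a_1a_2}{2}\,\frac{\sin(\alpha+\beta)}{\sin\beta}\,.
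\]
The only possible critical point is a strict maximum, which contradicts the choice of the polygon.

The minimizer is therefore a triangle with integer sides $a,b,c$. By Heron's formula,
\[
16A^2=p\,(p-2a)(p-2b)(p-2c)\,.
\]
The last three factors are positive integers with sum $p$, so their product is at least $p-2$. \qed

\end{document}
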